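\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pder}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\inter}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}_\odot}
\newcommand{\B}{\widetilde{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pair}[2]{\left\langle #1,\, #2 \right\rangle}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Reduction for a fluid with immersed particles]{A short proof of the reduction theorem for a fluid with immersed particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the Lagrange--Poincar\'e reduction theorem of Jacobs, Ratiu, and Desbrun, which describes how a fluid is coupled to finitely many marked particles. An interpolation method determines a covariant derivative on the group of volume preserving diffeomorphisms. The reduced equations are the ordinary Euler--Lagrange equations written with this derivative, and their curvature and coadjoint terms are its torsion. We read off the torsion from a single vanishing Lie bracket. The argument is self-contained, applies to every invariant Lagrangian, and treats particles carrying jets of any order at the same time.
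\end{abstract}

\maketitle

\section{Introduction}

The velocities of finitely many particles in a fluid can be interpolated to a vector field. The true velocity field is then the interpolant $\inter(\dot x)$ plus a residual $\xi$ which vanishes at the particle positions $x$. Jacobs, Ratiu, and Desbrun \cite{JRD} found the equations that couple $x$ to $\xi$. Their main result \cite[Theorem 3.1]{JRD}, with its version for jets \cite[Theorem 4.1]{JRD}, asserts the equivalence of four descriptions of the motion: Hamilton's principle on $\SDiff(M)$, the Euler--Lagrange equations, a reduced variational principle, and the Lagrange--Poincar\'e equations.

We shall show that the first of these equivalences, which holds for any Lagrangian, already contains the others. The Euler--Lagrange equations can be written with any covariant derivative, provided that its torsion is included. The variables $(x,\dot x,\xi)$ come with a covariant derivative of their own, and for this choice the Euler--Lagrange equations are, term by term, the Lagrange--Poincar\'e equations. It remains to find the torsion. For a family of diffeomorphisms depending on time $t$ and a parameter $\lambda$, the fact that $\partial_t$ and $\partial_\lambda$ commute takes the form
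\[
\big[\,(\partial_t+\inter(\dot x))+\xi\,,\ (\partial_\lambda+\inter(\delta x))+\eta\,\big]=0,
\]
where $\eta$ is the residual of the variation. The four terms in the expansion of this bracket are the four terms of the formula for reduced variations, and that formula is the torsion.

\subsection{Organization and main contributions}
The proof has three steps.
\begin{enumerate}
\item We integrate by parts once, for an arbitrary covariant derivative (Proposition \ref{prop:hamilton}).
\item We expand the bracket above (Proposition \ref{prop:bracket}).
\item We substitute the second result into the first (Theorem \ref{thm:main}).
\end{enumerate}
These steps occupy \S\ref{sec:reduction}. In \S\ref{sec:prelim} we define the objects that appear in the statement of the theorem. We adopt the setting of \cite{JRD} but use none of its propositions. Two points where the wording of the original statement needs care are explained in Remark \ref{rmk:statement}.

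\subsection{Previous Work}
The description of an ideal fluid as a Lagrangian system on $\SDiff(M)$ is due to Arnold \cite{Arnold}. Lagrange--Poincar\'e reduction was developed by Marsden and Scheurle \cite{MS} and by Cendra, Marsden, and Ratiu \cite{CMR}. The proof in \cite{JRD} follows \cite{CMR}. It derives the Lin constraints, computes vertical and horizontal variations separately, and then carries out a second variational calculation on the reduced space. It is well known that the formula for reduced variations is a form of Cartan's structure equation, so that the two kinds of variation can be handled together; compare \cite{EGHR}.

There are two other economical routes. Crampin and Mestdag \cite{CM} evaluate the Euler--Lagrange equations on a finite frame of invariant vector fields, in the tradition of Hamel \cite{Hamel}. The other route passes through mechanics on Lie algebroids \cite{Weinstein,Martinez}. In particular, Li, Stern, and Tang \cite[\S3.4]{LST} obtain the Lagrange--Poincar\'e equations by specializing a general equation, written with a connection, to the Atiyah algebroid. Their derivation is close to ours in spirit. It rests on the theory of algebroid paths and their variations \cite{CF} and on the bracket of the Atiyah algebroid, and a further reduction theorem relates the result to the original system. We stay on the original configuration space and need none of these.

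The Euler--Lagrange equations with torsion were given by Gamboa Sarav\'{\i} and Solomin \cite{GS}, who also discuss how torsion on the base affects the horizontal Lagrange--Poincar\'e equation. Huang \cite{Huang} derives the Euler--Poincar\'e equations from them using invariant connections on a Lie group. This corresponds to having no particles, and is the closest precedent for step (3). Writing the Maurer--Cartan equation as the vanishing of a commutator is also classical. Our contribution is to combine these ideas so that both reduced equations and the reduced variational principle follow from one bracket.

\section{Preliminary Material}\label{sec:prelim}

Manifolds and fibers may be modeled on locally convex spaces, with smoothness understood as in \cite{Milnor}. All maps and curves are smooth, and covectors are continuous linear functionals.

\subsection{Covariant Derivatives and Torsion}

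\begin{definition}\label{def:cov}
A \emph{covariant derivative} on a vector bundle $E\to Q$ assigns to each curve $e(s)$ over $q(s)$ another curve over $q(s)$, given in local trivializations by
\[
\frac{De}{Ds}=e'+\Gamma_q(q',e),
\]
where $\Gamma$ is smooth and each $\Gamma_q$ is bilinear.
\end{definition}

Direct sums and pull-backs inherit covariant derivatives. The partial derivatives of a function $f$ on $E$, and the derivative of a curve $p(s)$ of covectors, are defined by the chain rule and the product rule:
\begin{align}
\frac{d}{ds}f(e)&=\pair{\pder{f}{q}}{q'}+\pair{\pder{f}{e}}{\frac{De}{Ds}},\label{eq:chain}\\
\frac{d}{ds}\pair{p}{e}&=\pair{\frac{Dp}{Ds}}{e}+\pair{p}{\frac{De}{Ds}}.\label{eq:product}
\end{align}
Locally, $\partial f/\partial e=d_2f$, $\partial f/\partial q=d_1f-d_2f\circ\Gamma_q(\cdot,e)$, and $Dp/Ds=p'-p\circ\Gamma_q(q',\cdot)$. Note that \eqref{eq:product} defines a covector for every $p$ only if $\Gamma$ is linear in $e$, so Definition \ref{def:cov} covers all connections for which $Dp/Ds$ makes sense.

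When $E=TQ$, the \emph{torsion} is given in a chart by $T(a,b)=\Gamma_q(a,b)-\Gamma_q(b,a)$. For a two-parameter family $q(t,\lambda)$ we write $\dot q=\partial_tq$ and $\delta q=\partial_\lambda q$. Since mixed partial derivatives agree,
\begin{equation}\label{eq:torsion}
\frac{D\dot q}{D\lambda}-\frac{D\,\delta q}{Dt}=T(\delta q,\dot q).
\end{equation}

\subsection{Diffeomorphism Groups and Jets}
We recall the setting in which the theorem of \cite{JRD} is formulated. Let $M$ be an oriented Riemannian manifold, possibly with boundary, and let $G=\SDiff(M)$ be the Lie group of its volume preserving diffeomorphisms, acting smoothly on $M$. If $M$ is not compact, a class of decay at infinity is fixed for which $G$ is such a group. The space $\g=T_{\rm id}G$ consists of divergence free vector fields tangent to the boundary, and $T_\varphi G=\{u\circ\varphi\mid u\in\g\}$. Square brackets always denote the Jacobi--Lie bracket, so that $\ad_\xi\eta=-[\xi,\eta]$.

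Fix a tuple $\odot$ of distinct points of $M$ and an integer $k\ge0$. Let $\pi(\varphi)=j^k_\odot\varphi$ be the $k$-jet of $\varphi$ at these points, and let $G_\odot$ be the subgroup on which this jet is that of the identity. The image $X$ of $\pi$ is a finite dimensional manifold, and $\pi:G\to X$ is a right principal $G_\odot$-bundle. For $k=0$, a point of $X$ is the list $\varphi(\odot)$ of particle positions. The value of $k$ plays no role below, so we omit the superscript $(k)$ used in \cite{JRD}.

For $u\in\g$ and $x=\pi(\varphi)$, the vector $u\cdot x:=T\pi(u\circ\varphi)\in T_xX$ depends only on $u$ and $x$. The space $\g_x=\{u\in\g\mid u\cdot x=0\}$ consists of the fields whose $k$-jets vanish at $\varphi(\odot)$. It is a closed subalgebra, and $\varphi^*\g_x=\g_\odot:=\g_{\pi({\rm id})}$. Thus
\[
\tg=\{(x,\xi)\mid x\in X,\ \xi\in\g_x\}
\]
is a vector bundle over $X$, trivialized by $\xi\mapsto\sigma(x)^*\xi$ for each local section $\sigma$ of $\pi$.

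A \emph{deformation} of a curve $\varphi_t\in G$, $0\le t\le1$, is a family $\varphi_{t,\lambda}$ with $\varphi_{t,0}=\varphi_t$. Every vector field $w_t\circ\varphi_t$ along the curve is the variation $\delta\varphi|_{\lambda=0}$ of a deformation. Indeed, take a local parametrization $\kappa$ of $G$ by $\g$ with $\kappa(0)={\rm id}$ and $T_0\kappa={\rm id}$, and put $\varphi_{t,\lambda}=\kappa(\lambda w_t)\circ\varphi_t$ for small $|\lambda|$. This deformation fixes the end points if $w_0=w_1=0$.

\subsection{Interpolation Methods as Covariant Derivatives}

\begin{definition}[\cite{JRD}]
An \emph{interpolation method} is a one-form $\inter\in\Omega^1(X;\g)$ with $\inter(y)\cdot x=y$ for all $y\in T_xX$. Its \emph{curvature} is
\[
\B(y,z)=d\inter(y,z)+[\inter(y),\inter(z)].
\]
For a curve $\eta(t)\in\g_{x(t)}$ we set
\begin{equation}\label{eq:D}
\frac{D\eta}{Dt}=\dot\eta+[\inter(\dot x),\eta].
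\end{equation}
\end{definition}

Formula \eqref{eq:D} is a covariant derivative on $\tg$. To see this, take a local section $\sigma$, let $a$ be the spatial velocity of $\sigma(x(t))$, and put $\zeta=\sigma(x)^*\eta\in\g_\odot$. The Lie derivative formula $\dot\zeta=\sigma(x)^*(\dot\eta+[a,\eta])$ gives
\[
\sigma(x)^*\frac{D\eta}{Dt}=\dot\zeta+\big[\sigma(x)^*(\inter(\dot x)-a),\,\zeta\big].
\]
The field $\inter(\dot x)-a$ is linear in $\dot x$ and lies in $\g_x$, since $a\cdot x=\dot x$. So the right side lies in $\g_\odot$ and has the required form.

Fix any torsion free covariant derivative on $TX$, for example the Levi-Civita derivative used in \cite{JRD}, and give $TX\oplus\tg$ the direct sum derivative. Define
\[
\Psi:TG\to TX\oplus\tg,\qquad \Psi(u\circ\varphi)=\big(u\cdot x,\ u-\inter(u\cdot x)\big),\qquad x=\pi(\varphi).
\]
On $T_\varphi G$ this map has the inverse $(y,\xi)\mapsto(\inter(y)+\xi)\circ\varphi$. It therefore identifies $TG$ with the pull-back of $TX\oplus\tg$ by $\pi$, and so gives a covariant derivative on $TG$.

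\begin{definition}
The \emph{interpolating derivative} on $TG$ is defined by
\[
\Psi\left(\frac{Dv}{Ds}\right)=\frac{D}{Ds}\Psi(v)
\]
for all curves $v(s)$ in $TG$. Its torsion is denoted by $T^\inter$.
\end{definition}

Two vectors have the same image under $\Psi$ exactly when they differ by a right translation by an element of $G_\odot$. Hence a $G_\odot$-invariant Lagrangian $L$ on $TG$ factors as $L=\ell\circ\Psi$. The \emph{reduced Lagrangian} $\ell$ is smooth, being given locally by $\ell(x,y,\xi)=L\big((\inter(y)+\xi)\circ\sigma(x)\big)$.

\section{Reduction and the Equations of Motion}\label{sec:reduction}

\subsection{Hamilton's Principle}
We begin with the usual integration by parts, keeping the torsion as in \cite{GS}. No symmetry is involved at this stage.

\begin{prop}\label{prop:hamilton}
Let $L$ be a Lagrangian on $TG$, and choose any covariant derivative on $TG$, with torsion $T$. Along a curve $\varphi_t$, put $p=\partial L/\partial\dot\varphi$ and define $\E(t)\in T^*_{\varphi_t}G$ by
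\[
\pair{\E}{v}=\pair{\frac{Dp}{Dt}-\pder{L}{\varphi}}{v}-\pair{p}{T(v,\dot\varphi)}.
\]
The curve is critical for $S=\int_0^1L\,dt$ with fixed end points if and only if $\E=0$.
\end{prop}

\begin{proof}
For any deformation, \eqref{eq:chain}, \eqref{eq:torsion}, and \eqref{eq:product} give
\[
\partial_\lambda L=\pair{\pder{L}{\varphi}}{\delta\varphi}+\pair{p}{\frac{D\,\delta\varphi}{Dt}+T(\delta\varphi,\dot\varphi)}
=\partial_t\pair{p}{\delta\varphi}-\pair{\E}{\delta\varphi}.
\]
If the end points are fixed, then $\delta S=-\int_0^1\pair{\E}{\delta\varphi}dt$, which vanishes when $\E=0$. Conversely, suppose the curve is critical, and take $\delta\varphi=f(t)\,w\circ\varphi_t$ with $w\in\g$ fixed and $f(0)=f(1)=0$. Since $f$ is otherwise arbitrary, the continuous function $\pair{\E(t)}{w\circ\varphi_t}$ is zero. This holds for every $w$, so $\E=0$.
\end{proof}

\subsection{Covariant Variations}
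The next proposition is the only calculation specific to the reduction.

\begin{prop}\label{prop:bracket}
Let $\varphi_{t,\lambda}$ be a two-parameter family in $G$. Put $x=\pi(\varphi)$, $\Psi(\dot\varphi)=(\dot x,\xi)$, and $\Psi(\delta\varphi)=(\delta x,\eta)$. Then
\begin{equation}\label{eq:variation}
\frac{D\xi}{D\lambda}=\frac{D\eta}{Dt}-\ad_\xi\eta+\B(\dot x,\delta x).
\end{equation}
Consequently $\B$ takes values in $\tg$, and
\begin{equation}\label{eq:TI}
\Psi\big(T^\inter(\delta\varphi,\dot\varphi)\big)=\big(0,\ \B(\dot x,\delta x)-\ad_\xi\eta\big).
\end{equation}
\end{prop}

\begin{proof}
Regard fields on $M$ that depend on $(t,\lambda)$ as fields on the product of the parameter domain with $M$, and set
\[
A=\partial_t+\inter(\dot x),\qquad C=\partial_\lambda+\inter(\delta x).
\]
The diffeomorphism $(t,\lambda,m)\mapsto(t,\lambda,\varphi_{t,\lambda}(m))$ pushes $\partial_t$ and $\partial_\lambda$ forward to
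\[
\partial_t+\dot\varphi\circ\varphi^{-1}=A+\xi\qquad\text{and}\qquad\partial_\lambda+\delta\varphi\circ\varphi^{-1}=C+\eta.
\]
These two fields therefore commute:
\[
0=[A+\xi,\,C+\eta]
=\underbrace{[A,C]}_{\B(\dot x,\delta x)}+\underbrace{[A,\eta]}_{D\eta/Dt}-\underbrace{[C,\xi]}_{D\xi/D\lambda}+\underbrace{[\xi,\eta]}_{-\ad_\xi\eta}.
\]
The middle two terms are identified by \eqref{eq:D}. For the first we used $\partial_t\inter(\delta x)-\partial_\lambda\inter(\dot x)=d\inter(\dot x,\delta x)$, which says that $d$ commutes with pull-back by $(t,\lambda)\mapsto x$. This proves \eqref{eq:variation}.

The other three terms of \eqref{eq:variation} lie in $\g_x$, hence so does $\B(\dot x,\delta x)$, and any two vectors in $T_xX$ occur as $\dot x$ and $\delta x$. Finally, apply $\Psi$ to \eqref{eq:torsion}. The $TX$ component is zero because the derivative on $TX$ is torsion free, and the $\tg$ component is given by \eqref{eq:variation}.
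\end{proof}

\subsection{The Lagrange--Poincar\'e Equations}
For a deformation of a curve $(x,\xi)(t)$ in $\tg$, the \emph{covariant variation} is $\delta^\inter\xi=D\xi/D\lambda$ at $\lambda=0$. By \eqref{eq:chain} and \eqref{eq:torsion}, the variation of the reduced action $[S]=\int_0^1\ell(x,\dot x,\xi)\,dt$ depends only on $\delta x$ and $\delta^\inter\xi$.

\begin{thm}[{\cite[Theorems 3.1 and 4.1]{JRD}}]\label{thm:main}
Fix $k\ge0$, an interpolation method $\inter$, and a $G_\odot$-invariant Lagrangian $L=\ell\circ\Psi$ on $TG$. For a curve $\varphi_t$ in $G$, write $x=\pi(\varphi)$ and $\Psi(\dot\varphi)=(\dot x,\xi)$. The four conditions below are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\delta S=0$ for all deformations of $\varphi_t$ with fixed end points.
\item[{\rm(ii)}] For one, and then for every, covariant derivative on $TG$,
\[
\frac{D}{Dt}\left(\pder{L}{\dot\varphi}\right)-\pder{L}{\varphi}=\pair{\pder{L}{\dot\varphi}}{T(\,\cdot\,,\dot\varphi)}.
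\]
For a torsion free derivative the right side is zero.
\item[{\rm(iii)}] $\delta[S]=0$ for all variations of the form
\[
\delta x,\qquad \delta^\inter\xi=\frac{D\eta}{Dt}+\ad_\eta\xi+\B(\dot x,\delta x),
\]
where $\delta x(t)\in T_{x(t)}X$ and $\eta(t)\in\g_{x(t)}$ vanish at $t=0,1$.
\item[{\rm(iv)}] The horizontal and vertical Lagrange--Poincar\'e equations hold:
\begin{align*}
\frac{D}{Dt}\left(\pder{\ell}{\dot x}\right)-\pder{\ell}{x}&=\pair{\pder{\ell}{\xi}}{\B(\dot x,\,\cdot\,)},\\
\frac{D}{Dt}\left(\pder{\ell}{\xi}\right)&=-\ad^*_\xi\pder{\ell}{\xi}.
\end{align*}
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{prop:hamilton} is the equivalence of (i) and (ii).

The map $\Psi$ matches the variations $\delta\varphi$ vanishing at the end points bijectively with the pairs $(\delta x,\eta)$ in (iii). Each such $\delta\varphi$ comes from a deformation with fixed end points. Along it $S=[S]$, and by \eqref{eq:variation} it induces the variation displayed in (iii). So (i) and (iii) are the same condition.

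To obtain (iv), write (ii) with the interpolating derivative. Let $v\in T_{\varphi_t}G$ and $\Psi(v)=(y,\eta)$. Since $L=\ell\circ\Psi$ and $\Psi$ commutes with covariant differentiation, the chain rules \eqref{eq:chain} for $L$ and $\ell$ give
\[
\pair{\pder{L}{\varphi}}{v}=\pair{\pder{\ell}{x}}{y},\qquad
\pair{\pder{L}{\dot\varphi}}{v}=\pair{\pder{\ell}{\dot x}}{y}+\pair{\pder{\ell}{\xi}}{\eta}.
\]
By \eqref{eq:product}, the second identity remains true when $D/Dt$ is applied to all three covectors. Inserting the torsion \eqref{eq:TI}, we get
\begin{equation}\label{eq:split}
\begin{split}
\pair{\E}{v}={}&\pair{\frac{D}{Dt}\pder{\ell}{\dot x}-\pder{\ell}{x}}{y}-\pair{\pder{\ell}{\xi}}{\B(\dot x,y)}\\
&+\pair{\frac{D}{Dt}\pder{\ell}{\xi}+\ad^*_\xi\pder{\ell}{\xi}}{\eta}.
\end{split}
\end{equation}
As $y$ and $\eta$ are arbitrary and independent, $\E=0$ if and only if (iv) holds.
\end{proof}

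\begin{remark}\label{rmk:statement}
Our statement makes explicit two conditions that are used in the proof in \cite{JRD} but omitted from its wording. The first is that $\eta$ vanishes at the end points. The second concerns (ii), which is stated there with right side zero for an arbitrary covariant derivative. That proof uses $D\dot\varphi/D\lambda=D\,\delta\varphi/Dt$, that is, $T=0$, and in this case our (ii) is the same as theirs.

The torsion term cannot be dropped in general. Take the kinetic energy on the flat two-torus with angles $(a,b)$, and the derivative $D(w\circ\varphi)/Dt=\dot w\circ\varphi$. Without the torsion term, (ii) would say that the spatial velocity is constant in time, so every divergence free field would be a steady Euler flow. But $u=(\sin b,\sin2a)$ is not steady, since its vorticity $\omega$ satisfies $u\cdot\nabla\omega=-3\sin2a\,\sin b$.\quad$\lozenge$
\end{remark}

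\section{Conclusions}

Any proof of Theorem \ref{thm:main} has to relate Hamilton's principle to the Euler--Lagrange equations. Once this is done with the torsion retained, the only calculation left is the expansion of one bracket. There is no separate derivation of the Lin constraints, no distinction between vertical and horizontal deformations, and no second integration by parts. The argument also needs no frame, no Lie algebroid, no Hodge decomposition, and no nondegeneracy of the Lagrangian, so it applies directly to the infinite dimensional group.

Identity \eqref{eq:split} holds along every curve, whether or not it is a solution. For instance, if one imposes $\xi=0$ and requires $\E$ to vanish only on vectors with $\eta=0$, then exactly the horizontal equation remains. This is the constraint behind the particle methods of \cite[\S5]{JRD}.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier 16 (1966), 319--361.

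\bibitem{CMR} H.~Cendra, J.~E. Marsden, and T.~S. Ratiu, \emph{Lagrangian reduction by stages}, Mem. Amer. Math. Soc. 152 (2001), no.~722.

\bibitem{CF} M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.

\bibitem{CM} M.~Crampin and T.~Mestdag, \emph{Reduction of invariant constrained systems using anholonomic frames}, J. Geom. Mech. 3 (2011), 23--40; arXiv:1101.2551.

\bibitem{EGHR} D.~C.~P. Ellis, F.~Gay-Balmaz, D.~D. Holm, and T.~S. Ratiu, \emph{Lagrange--Poincar\'e field equations}, J. Geom. Phys. 61 (2011), 2120--2146; arXiv:0910.0874.

\bibitem{GS} R.~E. Gamboa Sarav\'{\i} and J.~E. Solomin, \emph{On the global version of Euler--Lagrange equations}, J. Phys. A 36 (2003), 7301--7305; arXiv:math-ph/0305045.

\bibitem{Hamel} G.~Hamel, \emph{Die Lagrange-Eulerschen Gleichungen der Mechanik}, Z. Math. Phys. 50 (1904), 1--57.

\bibitem{Huang} Q.~Huang, \emph{Invariant connections in geometric mechanics: reduction, nonlocality, and curvature effects}, arXiv:2608.16561 (2026).

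\bibitem{JRD} H.~O. Jacobs, T.~S. Ratiu, and M.~Desbrun, \emph{On the coupling between an ideal fluid and immersed particles}, Phys. D 265 (2013), 40--56; arXiv:1208.6561. Theorem numbers refer to the arXiv version.

\bibitem{LST} S.~Li, A.~Stern, and X.~Tang, \emph{Lagrangian mechanics and reduction on fibered manifolds}, SIGMA 13 (2017), 019; arXiv:1511.00061.

\bibitem{MS} J.~E. Marsden and J.~Scheurle, \emph{The reduced Euler--Lagrange equations}, Fields Inst. Commun. 1 (1993), 139--164.

\bibitem{Martinez} E.~Mart\'{\i}nez, \emph{Variational calculus on Lie algebroids}, ESAIM Control Optim. Calc. Var. 14 (2008), 356--380; arXiv:math-ph/0603028.

\bibitem{Milnor} J.~Milnor, \emph{Remarks on infinite-dimensional Lie groups}, in Relativity, Groups and Topology II (Les Houches, 1983), North-Holland, 1984, 1007--1057.

\bibitem{Weinstein} A.~Weinstein, \emph{Lagrangian mechanics and groupoids}, Fields Inst. Commun. 7 (1996), 207--231.

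\end{thebibliography}

\end{document}
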